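\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sq}{^{\langle 2\rangle}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sHCp}{\mathrm{(sHCp)}_\bk}
\newcommand{\gss}{\text{\rm (gss-fsgroups)}_\bk}
\newcommand{\fin}{\hfill$\diamondsuit$}

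\begin{document}

\begin{center}
{\Large\bf MAURER--CARTAN FORMS AND\\[5pt]
SUPER HARISH-CHANDRA PAIRS\\[8pt]
FOR AFFINE SUPERGROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
A theorem of Gavarini states that, over any commutative ring, globally strongly split fine affine supergroups are equivalent to super Harish-Chandra pairs, with a quasi-inverse defined by generators and relations. I give a short proof of this theorem in its full generality. The proof uses no enveloping algebra, hence no Poincar\'e--Birkhoff--Witt theorem, and no reordering algorithm.

A point $g$ of a supergroup with values in a Grassmann algebra is determined by its body and its Maurer--Cartan form $g^{-1}dg$. Such data can be defined and multiplied in terms of the pair alone, and associativity is automatic. An induction on the number of odd variables shows that the resulting group functor is representable.
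\footnote{2010 {\it MSC}: Primary 14M30, 14L15; Secondary 17B45.}
\end{abstract}

\tableofcontents

\section{Introduction}

An affine supergroup $G$ has a classical subgroup $G_0$ and a tangent Lie superalgebra $\fg$. Together they form a ``super Harish-Chandra pair'' $\Phi(G)=(G_0,\fg)$. One asks whether every pair arises in this way, and whether $G$ can be rebuilt from its pair.

For real Lie supergroups the answer is positive, by work of Kostant \cite{kostant} and Koszul \cite{koszul}. Vishnyakova \cite{vis} treated the complex analytic case. The algebraic case was settled by Carmeli and Fioresi \cite{cf} in characteristic zero, and by Masuoka \cite{ma} over fields of characteristic different from $2$.

Gavarini \cite[Theorem 4.3.14]{ga} proved the result over an arbitrary commutative ring $\bk$. He attaches to a pair $\cP=(G_+,\fg)$ a group functor $G_\cP$, given by generators and relations. He shows that $\cP\mapsto G_\cP$ is quasi-inverse to $\Phi$ on the category of globally strongly split fine supergroups. The difficulty is to show that the relations cause no collapse. His proof reorders words by an iterative procedure, and separates the ordered words by means of a module induced through the enveloping algebra $U(\fg)$.

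Masuoka and Shibata gave two further proofs. The first \cite[Appendix]{ms1} is a Hopf-algebraic form of Koszul's method. The second \cite{ms2} is the simplest one I know of: it builds a group of units in $A\otimes U(\fg)$ and then glues $G_+(A_0)$ to it. This construction also underlies the extension to non-affine supergroups in \cite{mz}. All three proofs rest on the Poincar\'e--Birkhoff--Witt theorem, in the form that $U(\fg)$ is free over $U(\fg_0)$. Over a ring this needs a proof of its own, obtained in \cite{ms1} by resolving the ambiguities in Bergman's Diamond Lemma.

The proof given here does not use $U(\fg)$. To a point $g\in G(A)$ one can attach the triple
\[
\big(\,\overline g\,,\ \Ad(g)\,,\ g^{-1}dg\,\big),
\]
where $\overline g$ is the reduction of $g$ modulo the odd elements of $A$. The equations satisfied by this triple make sense for any pair $\cP$. Their solutions form a group $\Gamma(A)$, since they form a subgroup of an obvious semidirect product. Adjoining one odd variable $\theta$ to $A$ introduces exactly one new parameter, the coefficient of $d\theta$. This computes $\Gamma$ on all Grassmann algebras over classical rings, and Yoneda's lemma then produces the supergroup. A second induction on the odd variables identifies it with $G_\cP$. No flatness, smoothness or finite generation is assumed for $G_+$, and $2$ may be a zero divisor, or zero, in $\bk$.

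Several ideas come from earlier work. The $2$-operation in this context, the coordinates $g\prod_i(1+\eta_iY_i)$ and the defining relations of $G_\cP$ are taken from \cite{ga}. Recovering a group-valued map from its Maurer--Cartan form goes back to \'E.~Cartan (see \cite[Ch.~3]{sharpe}). Voronov \cite{vo} proved a super version for a given Lie supergroup, using multiplicative integrals. Flat forms are also a known tool for integrating Lie algebras and their generalizations (see \cite{ss}). Adjoining nilpotent variables one at a time is the method of higher tangent groups \cite{be}, applied to supermanifolds in \cite{sch}. I have not found these tools used to prove the equivalence. Apart from Yoneda's lemma, only the elementary facts recalled in Section~2 are needed.

Section~2 fixes the language. Section~3 defines the group functor $\Gamma$ and computes it. Section~4 deduces the equivalence (Theorem~\ref{main}) and ends with an example.

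\section{Preliminaries}

We work over a commutative ring $\bk$ with unit, and always apply the sign rule.

\subsection{Superalgebras and differential forms}

\begin{para}\label{yoneda}
{\bf Superalgebras of Grassmann type.}
The letters $A$, $B$ denote commutative $\bk$-superalgebras; commutativity includes $\eta^2=0$ for every odd $\eta$. We put $\overline A:=A/(A_1)$, and use a bar for the maps induced by $A\to\overline A$. We write $B[\theta]=B\oplus\theta B$ for $B$ with one odd variable adjoined.

We say that $A$ is \emph{of Grassmann type} if $A\cong R[\theta_1,\dots,\theta_n]$ for some totally even algebra $R$ and some $n\ge0$. These superalgebras form a full subcategory, which contains $\bk$ and is closed under $\otimes$. Let $X$, $X'$ be affine superschemes whose function algebras are of Grassmann type. Yoneda's lemma, applied in this subcategory, gives two facts.
\begin{itemize}
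\item[(Y1)] A morphism $X\to X'$ is an isomorphism if it is bijective on $A$-points for all $A$ of Grassmann type.
\item[(Y2)] A group law on the sets $X(A)$, natural for $A$ of Grassmann type, comes from a unique supergroup structure on $X$.
\end{itemize}
\end{para}

\begin{para}
{\bf Differential forms.}
Let $\Omega_A$ be the commutative superalgebra generated by $A$ and by symbols $da$, of parity opposite to that of $a$. The relations are $\bk$-linearity of $d$ and $d(ab)=da\,b+(-1)^{|a|}a\,db$. It is graded by the degree of forms, with $\Omega_A^0=A$ and $\Omega^1_A=A\,dA$, and $d$ extends to an odd derivation with $d^2=0$.

The pair $(\Omega_A,d)$ is universal among commutative superalgebras that receive a morphism from $A$ and carry such a derivation. Hence $A\mapsto\Omega_A$ is a functor that preserves tensor products, and
\begin{equation}\label{omega}
\Omega_{B[\theta]}=\Omega_B[u]\oplus\theta\,\Omega_B[u],\qquad u:=d\theta .
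\end{equation}
Here $u$ is an \emph{even polynomial} variable.
\end{para}

\subsection{Lie superalgebras}

\begin{definition}
A \emph{Lie superalgebra} is a $\bk$-supermodule $\fg$ with a bracket and a \emph{$2$-operation} $\fg_1\to\fg_0$, $y\mapsto y\sq$. The bracket is bilinear, even and super-antisymmetric, and satisfies the super Jacobi identity. Moreover, for $x\in\fg_0$, $y,y'\in\fg_1$, $z\in\fg$ and $c\in\bk$,
\begin{gather*}
[x,x]=0,\qquad [y,[y,y]]=0,\qquad [y\sq,z]=[y,[y,z]],\\
(cy)\sq=c^2y\sq,\qquad (y+y')\sq=y\sq+[y,y']+y'^{\langle2\rangle}.
\end{gather*}
Morphisms preserve both operations. \fin
\end{definition}

In particular $[y,y]=2y\sq$ and $[y\sq,y]=0$.

\begin{para}\label{scalars}
{\bf Extension of scalars.}
Put $\fg_A:=A\otimes\fg$, with bracket $[ax,by]=(-1)^{|x||b|}ab\,[x,y]$. For a sum of odd terms $a_ix_i$, with $a_i\in A$ and $x_i\in\fg$ homogeneous, set
\[
\Big(\sum\nolimits_i a_ix_i\Big)\sq:=\sum\nolimits_{x_i\ \mathrm{odd}}a_i^2\,x_i\sq+\sum\nolimits_{i<j}[a_ix_i,a_jx_j].
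\]
This is well defined. Indeed, the right side is unchanged if one permutes the terms, moves a scalar across $\otimes$, or expands a term $(a+a')x$ or $a(x+x')$. For $z,z'\in\fg_A$ odd, $w\in\fg_A$ even, $a\in A_0$ and $\eta\in A_1$, the formula gives
\begin{equation}\label{sq}
(z+z')\sq=z\sq+[z,z']+z'^{\langle2\rangle},\qquad (az)\sq=a^2z\sq,\qquad(\eta w)\sq=0 .
\end{equation}

Let $\Aut(\fg_A)$ be the group of even $A$-linear bijections $T$ that preserve both operations. By \eqref{sq}, if $T$ preserves the bracket, it suffices to check $(Ty)\sq=T(y\sq)$ for $y\in\fg_1$. Thus $A\mapsto\Aut(\fg_A)$ is a group functor.
\end{para}

\subsection{Supergroups and super Harish-Chandra pairs}

\begin{para}
{\bf The tangent Lie superalgebra.}
Let $G$ be an affine supergroup, let $\cO^+$ be the augmentation ideal of $\cO(G)$, and put $\omega_G:=\cO^+/(\cO^+)^2$. All linear maps $\cO(G)\to A$ form an associative $A$-superalgebra under convolution, and $G(A)$ is a subgroup of its units. Sums and products of points and tangent vectors are always taken in this algebra.

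A \emph{tangent vector} is a linear map that kills $1$ and $(\cO^+)^2$. The $\bk$-valued tangent vectors form the Lie superalgebra $\fg=\Lie(G)$, with the supercommutator and $y\sq=y^2$ (see \cite[\S3.4]{ms2}, whose signs we follow).

We call $G$ \emph{fine} if $\omega_G$ is finitely generated projective and its odd part is free. By the dual basis lemma, the first condition says that the $A$-valued tangent vectors form $\fg_A$ for every $A$; this is how it is phrased in \cite{ga}. For fine $G$, the bracket and the $2$-operation of $\fg_A$ are again the supercommutator and the square. So $\Ad(g)z:=gzg^{-1}$ defines $\Ad(g)\in\Aut(\fg_A)$.

If $I\subseteq A$ is a graded ideal with $I^2=0$, the kernel of $G(A)\to G(A/I)$ consists of the elements $1+v$ with $v\in(I\otimes\fg)_0$, and
\begin{equation}\label{dAd}
\Ad(1+v)=1+\ad v .
\end{equation}
In particular $1+\eta Y\in G(A)$ for $\eta\in A_1$ and $Y\in\fg_1$. Also, each element of $G(B[\theta])$ is uniquely of the form $g\,(1+\theta z)$ with $g\in G(B)$ and $z\in(\fg_B)_1$.
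\end{para}

We regard a classical affine group scheme $G_+$ as a supergroup, so that $G_+(A)=G_+(A_0)$. The classical subgroup $G_0$ of $G$ is represented by $\overline{\cO(G)}$, and $\Lie(G_0)=\fg_0$.

\begin{definition}
A fine supergroup $G$ is \emph{globally strongly split}, or \emph{gs-split}, if it has a closed subsuperscheme $G_1\ni1$, isomorphic to $\mathbb A^{0|r}_\bk$ as a pointed superscheme, such that multiplication $G_0\times G_1\to G$ is an isomorphism. These supergroups form the full subcategory $\gss$. \fin
\end{definition}

Note that $\cO(G)$ is then of Grassmann type.

\begin{definition}
A \emph{super Harish-Chandra pair} $(G_+,\fg)$ consists of:
\begin{itemize}
\item[(a)] a classical affine group scheme $G_+$ with $\omega_{G_+}$ finitely generated projective;
\item[(b)] a Lie superalgebra $\fg$ with $\fg_0=\Lie(G_+)$ and $\fg_1$ free of finite rank;
\item[(c)] an action $\Ad$ of $G_+$ on $\fg$ by automorphisms, which extends the adjoint action on $\fg_0$ and has the bracket as its differential; that is, \eqref{dAd} holds on $\fg_A$ for $v\in I_0\otimes\fg_0$.
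\end{itemize}
A morphism $(\varphi,f)$ consists of a morphism of group schemes and a morphism of Lie superalgebras, with $f|_{\fg_0}=\Lie(\varphi)$ and $\Ad(\varphi(g))\circ f=f\circ\Ad(g)$. This category is denoted by $\sHCp$. \fin
\end{definition}

The rule $\Phi(G):=(G_0,\Lie(G))$ is a functor from fine supergroups to $\sHCp$.

\section{Flat forms}

In this section we fix a pair $\cP=(G_+,\fg)$ and a basis $Y_1,\dots,Y_r$ of $\fg_1$. We put
\[
X:=G_+\times\mathbb A^{0|r}_\bk,\qquad X(A)=G_+(A)\times A_1^{\,r},\qquad \cO(X)=\cO(G_+)[\xi_1,\dots,\xi_r].
\]
Our aim is to find a group law on $X$.

\subsection{The group of flat forms}

We let $d$ act on $\Omega_A\otimes\fg$ through the first factor, and extend each $T\in\Aut(\fg_A)$ to $\Omega_A\otimes\fg$ by linearity. The pairs $(T,\alpha)$ with $T\in\Aut(\fg_A)$ and $\alpha\in(\Omega^1_A\otimes\fg)_1$ form a semidirect product, with
\begin{equation}\label{law}
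(T,\alpha)\,(T',\alpha')=\big(TT',\ T'^{-1}\alpha+\alpha'\big).
\end{equation}

\begin{definition}
Let $K(A)$ be the set of those pairs $(T,\alpha)$ that satisfy
\[
\text{(K1)}\quad T^{-1}\circ d\circ T=d+\ad\alpha,\qquad\qquad
\text{(K2)}\quad d\alpha+\alpha\sq=0 . \eqno\diamondsuit
\]
\end{definition}

Both sides of (K1) obey the Leibniz rule over $\Omega_A$. So (K1) is equivalent to
\begin{equation}\label{K1}
d(Tx)=T[\alpha,x]\qquad\text{for all }x\in\fg .
\end{equation}
Hence $K(A)$ is functorial in $A$.

\begin{lemma}
$K(A)$ is a subgroup of the semidirect product.
\end{lemma}

\begin{proof}
The semidirect product acts on the right on operators, by $D\mapsto T^{-1}DT-\ad\alpha$. Condition (K1) defines the stabilizer of $d$, which is a subgroup. Put $F(\alpha):=d\alpha+\alpha\sq$. For two elements of this stabilizer, \eqref{sq} and (K1) give
\[
F(T'^{-1}\alpha+\alpha')=(d+\ad\alpha')(T'^{-1}\alpha)+(T'^{-1}\alpha)\sq+F(\alpha')=T'^{-1}F(\alpha)+F(\alpha').
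\]
So $F$ is a cocycle on the stabilizer, and its zeros form a subgroup.
\end{proof}

The next two lemmas supply elements of $K$.

\begin{lemma}\label{MC}
Let $H$ be either $G_+$ or a fine supergroup with $\Phi(H)=\cP$. Then $\mu(h):=\big(\Ad(h),\,h^{-1}dh\big)$ defines a morphism of group functors $\mu:H\to K$.
\end{lemma}

\begin{proof}
Composition with $d$ is an odd derivation of the convolution algebra $\Hom_\bk(\cO(H),\Omega_A)$. For $h\in H(A)$, put $T:=\Ad(h)$ and $\alpha:=h^{-1}dh$.

Let $\varepsilon$ be a new odd variable. The map $\tau:A\to\Omega_A[\varepsilon]$, $a\mapsto a+\varepsilon\,da$, is a morphism of superalgebras, and
\[
\tau(h)=h+\varepsilon\,dh=h\,(1+\varepsilon\alpha).
\]
Thus $1+\varepsilon\alpha$ is a point of $H$, so $\alpha$ is an odd tangent vector. Its values lie in $\Omega^1_A$, whence $\alpha\in(\Omega_A^1\otimes\fg)_1$. For $x\in\fg$, naturality of $\Ad$ and \eqref{dAd} give
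\[
Tx+\varepsilon\,d(Tx)=\Ad(\tau(h))\,x=T\big(x+\varepsilon[\alpha,x]\big),
\]
which is \eqref{K1}. Next, $d\alpha=-h^{-1}dh\,h^{-1}dh=-\alpha^2$, which is (K2). Finally,
$(hh')^{-1}d(hh')=h'^{-1}\alpha h'+h'^{-1}dh'$, in agreement with \eqref{law}.
\end{proof}

If such a supergroup $H$ exists, then $\mu(1+\eta Y)$ is the following element, because $(1-\eta Y)\,d\eta\,Y=d\eta\,(Y-\eta Y^2)$. We check that it lies in $K$ without assuming that $H$ exists.

\begin{lemma}\label{kappa}
For $Y\in\fg_1$ and $\eta\in A_1$, the pair
\[
\kappa_Y(\eta):=\Big(1+\ad(\eta Y),\ \ d\eta\,\big(Y-\eta\,Y\sq\big)\Big)
\]
belongs to $K(A)$.
\end{lemma}

\begin{proof}
By naturality we may take $A=\bk[\theta]$ and $\eta=\theta$. Call the pair $(T,\alpha)$. Since $\theta^2=0$, the map $T$ is invertible, and it preserves the bracket by the Jacobi identity. For $y\in\fg_1$,
\[
(Ty)\sq=\big(y+\theta[Y,y]\big)\sq=y\sq-\theta\,[y,[y,Y]]=y\sq+\theta\,[Y,y\sq]=T(y\sq).
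\]
So $T\in\Aut(\fg_A)$. For $x\in\fg$,
\[
T[\alpha,x]=u\,\big([Y,x]+\theta\,[Y,[Y,x]]-\theta\,[Y\sq,x]\big)=u\,[Y,x]=d(Tx).
\]
Finally, $\alpha\sq=u^2\big(Y\sq+\theta\,[Y,Y\sq]\big)=u^2\,Y\sq=-d\alpha$.
\end{proof}

We now add the body of a point as an initial condition.

\begin{definition}
Let $\Gamma$ be the group functor given by the fibre product
\[
\Gamma(A):=\big\{(g,\kappa)\in G_+(\overline A)\times K(A)\ \big|\ \mu(g)=\overline\kappa\ \text{ in }K(\overline A)\big\}.
\]
We write its elements as triples $(g,T,\alpha)$. For $g\in G_+(A)$ and $\eta\in A_1$, put $\iota(g):=(\overline g,\mu(g))$ and $\hat e_i(\eta):=(1,\kappa_{Y_i}(\eta))$. These lie in $\Gamma(A)$, and $\iota$ is a group morphism. Define the natural map
\[
p:X\to\Gamma,\qquad p(g,\eta_1,\dots,\eta_r):=\iota(g)\,\hat e_1(\eta_1)\cdots\hat e_r(\eta_r). \eqno\diamondsuit
\]
\end{definition}

\subsection{Adjoining one odd variable}

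Let $\gamma=(g,T,\alpha)\in\Gamma(B[\theta])$, and let $\gamma_0=(g,T_0,\alpha_0)\in\Gamma(B)$ be its image under $\theta\mapsto0$. By \eqref{omega}, we can write uniquely
\[
\alpha=\alpha_0+u\,\partial\gamma+\theta w,\qquad\text{with }\ \partial\gamma\in(\fg_B)_1,\quad w\in\Omega_B[u]\otimes\fg .
\]
The map $\partial$ so defined vanishes on the subgroup $\Gamma(B)$, and \eqref{law} gives
\begin{equation}\label{leib}
\partial(\gamma\gamma')=T_0'^{\,-1}\,\partial\gamma+\partial\gamma' .
\end{equation}

The following uniqueness statement is the key step.

\begin{lemma}\label{rigid}
The map $\Gamma(B[\theta])\to\Gamma(B)\times(\fg_B)_1$, $\gamma\mapsto(\gamma_0,\partial\gamma)$, is injective.
\end{lemma}

\begin{proof}
By \eqref{leib} it is a group morphism into a semidirect product. So assume $\gamma_0=1$ and $\partial\gamma=0$. Then $g=1$ and $\alpha=\theta w$. By \eqref{sq} we have $\alpha\sq=0$, so (K2) reads $uw-\theta\,dw=0$. Hence $uw=0$, and $w=0$ because $u$ is a polynomial variable. Thus $\alpha=0$.

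For $x\in\fg$, write $Tx=x+\theta s$ with $s\in\fg_B$. Now \eqref{K1} reads $us-\theta\,ds=0$, so $s=0$. Thus $T=1$.
\end{proof}

\begin{proposition}\label{bij}
If $A$ is of Grassmann type, then $p:X(A)\to\Gamma(A)$ is bijective.
\end{proposition}

\begin{proof}
We use induction on the number of odd variables. If there are none, then $A=\overline A$ and both sides are $G_+(A)$.

Let $A=B[\theta]$, and assume the claim for $B$. The points of $X(A)$ above a given $(g,\eta_1,\dots,\eta_r)\in X(B)$ are
\begin{equation}\label{fibre}
\big(g\,(1+\theta x),\ \eta_1+\theta b_1,\ \dots,\ \eta_r+\theta b_r\big),\qquad x\in B_1\otimes\fg_0,\quad b_i\in B_0 .
\end{equation}
They are parametrized bijectively by $z:=x+\sum_ib_iY_i\in(\fg_B)_1$. Reading off the coefficient of $u$, we find
\begin{equation}\label{partials}
\partial\,\iota\big(g(1+\theta x)\big)=x,\qquad
\partial\,\hat e_i(\eta_i+\theta b_i)=b_i\big(Y_i-\eta_iY_i\sq\big).
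\end{equation}
Put $S_i:=(1-\ad(\eta_rY_r))\cdots(1-\ad(\eta_{i+1}Y_{i+1}))$ for $0\le i\le r$, with $S_r=1$. By \eqref{leib}, the map $\partial\circ p$ sends the point \eqref{fibre} to
\begin{equation}\label{L}
L(z):=S_0\,x+\sum\nolimits_i b_i\,S_i\big(Y_i-\eta_iY_i\sq\big).
\end{equation}
The same formula defines an even $B$-linear endomorphism $L$ of $\fg_B$. It is congruent to the identity modulo the nilpotent ideal $(\eta_1,\dots,\eta_r)$, so it is bijective.

Together with the induction hypothesis, this shows that the composite
\[
X(A)\xrightarrow{\ p\ }\Gamma(A)\longrightarrow\Gamma(B)\times(\fg_B)_1
\]
is bijective. The second arrow is injective by Lemma~\ref{rigid}, so both arrows are bijective.
\end{proof}

\section{Supergroups and super Harish-Chandra pairs}

We keep the notation of Section~3. First we show that $\cP$ comes from a gs-split supergroup. Then we show that every such supergroup has Gavarini's presentation.

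\subsection{Existence and normal form}

\begin{proposition}\label{exist}
There is a gs-split fine supergroup $G$ with $\Phi(G)=\cP$.
\end{proposition}

\begin{proof}
By Proposition~\ref{bij} and (Y2), $X$ carries a unique supergroup structure for which $p$ is a group isomorphism on superalgebras of Grassmann type. Call this supergroup $G$, and identify $G(A)$ with $\Gamma(A)$ for such $A$.

Since $p(g,0)=\iota(g)$ and $\overline{\cO(X)}=\cO(G_+)$, we have $G_0=G_+$ as group schemes. Since $p(g,0)\,p(1,\eta)=p(g,\eta)$, multiplication maps $G_+\times(\{1\}\times\mathbb A_\bk^{0|r})$ isomorphically onto $G$. Moreover $\omega_G=\omega_{G_+}\oplus\bigoplus_i\bk\,\xi_i$. So $G$ is fine and gs-split.

Identify $\Lie(G)$ with $\fg$ as a supermodule, by taking the $Y_i$ dual to the $\xi_i$. Then $1+\eta Y_i=\hat e_i(\eta)$. Also, $1+\theta z$ is the point \eqref{fibre} with $g=1$ and all $\eta_i=0$, so \eqref{L} gives
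\begin{equation}\label{ident}
\partial(1+\theta z)=z\qquad\text{for }z\in(\fg_B)_1,\ \ B\text{ of Grassmann type}.
\end{equation}
It remains to compare the actions, the brackets and the $2$-operations.

Let $\Ad_G$ be the adjoint action of $G$, and let $\gamma=(g,T,\alpha)\in G(B)$. Apply $\partial$ to
\[
1+\theta\,\Ad_G(\gamma)^{-1}z=\gamma^{-1}(1+\theta z)\,\gamma .
\]
By \eqref{leib} and \eqref{ident}, we get $\Ad_G(\gamma)^{-1}z=T^{-1}z$ for all odd $z$. For even $x\in\fg$, adjoin a further odd variable $\theta'$ to $B$ and take $z=\theta'x$. Hence $\Ad_G(\gamma)=T$.

Taking $\gamma\in G_+(B)$ shows that the two actions of $G_+$ on $\fg$ agree. By \eqref{dAd}, the two brackets then agree on $\fg_0\times\fg$. Taking $\gamma=1+\eta Y_i$ over $B=\bk[\eta]$ shows that they agree on $\fg_1\times\fg$.

Finally, let $Y_i^2$ be the square of $Y_i$ in $\Lie(G)$. Over $\bk[\eta][\theta]$ we have
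\[
\hat e_i(\eta+\theta)=1+\eta Y_i+\theta Y_i=(1+\eta Y_i)\,\big(1+\theta\,(Y_i-\eta Y_i^2)\big).
\]
Applying $\partial$ and using \eqref{partials} and \eqref{ident}, we get $Y_i-\eta Y_i\sq=Y_i-\eta Y_i^2$. So the $2$-operations agree on a basis of $\fg_1$, and therefore everywhere.
\end{proof}

\begin{proposition}\label{normal}
Let $G$ be any gs-split fine supergroup with $\Phi(G)=\cP$. Then
\[
q:X\to G,\qquad q(g,\eta_1,\dots,\eta_r):=g\,(1+\eta_1Y_1)\cdots(1+\eta_rY_r),
\]
is an isomorphism of superschemes.
\end{proposition}

\begin{proof}
By Lemma~\ref{MC}, $\nu(g):=(\overline g,\mu(g))$ is a morphism of group functors $G\to\Gamma$. It restricts to $\iota$ on $G_+$ and sends $1+\eta Y_i$ to $\hat e_i(\eta)$. Hence $\nu\circ q=p$.

Let $A=R[\theta_1,\dots,\theta_n]$ with $R$ totally even, and let $g\in G(A)$ satisfy $\nu(g)=1$. Then $dg=0$. An element $a\in A$ with $da=0$ has $\partial a/\partial\theta_j=0$ for all $j$, so it lies in $R$. Thus $g\in G(R)$, and $g=\overline g=1$.

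So $\nu$ is injective on $A$-points. By Proposition~\ref{bij}, both $q$ and $\nu$ are then bijective on $A$-points. Now apply (Y1).
\end{proof}

\subsection{The converse functor}

We recall the functor of \cite[Definition 4.3.2]{ga}, where our symbol $e_i(\eta)$ is written $(1+\eta Y_i)$.

\begin{definition}
The group $G_\cP(A)$ is generated by the elements of $G_+(A)$ and by symbols $e_i(\eta)$, for $1\le i\le r$ and $\eta\in A_1$. The relations are:
\begin{itemize}
\item[(R1)] the multiplication table of $G_+(A)$, and $e_i(0)=1$;
\item[(R2)] $e_i(\eta)\,g=g\,\prod_j e_j(c_j\eta)$, where $g\in G_+(A)$ and $\Ad(g^{-1})Y_i=\sum_jc_jY_j$ with $c_j\in A_0$;
\item[(R3)] $e_i(\eta)\,e_i(\eta')=\big(1+\eta'\eta\,Y_i\sq\big)\,e_i(\eta+\eta')$;
\item[(R4)] $e_j(\eta')\,e_i(\eta)=\big(1+\eta\eta'\,[Y_i,Y_j]\big)\,e_i(\eta)\,e_j(\eta')$ for $i<j$.
\end{itemize}
In (R3) and (R4), the first factor on the right is an element of $G_+(A)$. \fin
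\end{definition}

By (R4) and $\eta^2=0$, the factors of the product in (R2) commute. By (R3), $e_i(\eta)^{-1}=e_i(-\eta)$.

\begin{lemma}\label{univ}
Let $G'$ be a fine supergroup and let $(\varphi,f):\cP\to\Phi(G')$ be a morphism. Then $g\mapsto\varphi(g)$ and $e_i(\eta)\mapsto1+\eta f(Y_i)$ define a morphism of group functors $G_\cP\to G'$.
\end{lemma}

\begin{proof}
Relation (R1) is clear. Relation (R2) follows from $g^{-1}(1+\eta Y)g=1+\eta\Ad(g^{-1})Y$ and $\eta^2=0$. Relations (R3) and (R4) follow by expanding both sides in the convolution algebra, where $(\eta Y)(\eta'Y')=\eta'\eta\,YY'$.
\end{proof}

\begin{proposition}\label{pres}
Let $G$ be a gs-split fine supergroup with $\Phi(G)=\cP$. The morphism $\pi:G_\cP\to G$ induced by the identity of $\cP$ is an isomorphism.
\end{proposition}

\begin{proof}
It is surjective by Proposition~\ref{normal}. We first prove injectivity for $A$ of Grassmann type, by induction on the number of odd variables. If there are none, $G_\cP(A)$ is generated by $G_+(A)$ and the claim is clear.

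Let $A=B[\theta]$. Let $M\subseteq G_\cP(A)$ be the subgroup generated by the elements $1+\theta x$ and $e_i(\theta b)$, for $x\in B_1\otimes\fg_0$ and $b\in B_0$. As $\theta^2=0$, the relations show that these generators commute and are additive in $x$ and in $b$. So every element of $M$ has the form $(1+\theta x)\prod_ie_i(\theta b_i)$. Its image under $\pi$ is $1+\theta\,(x+\sum_ib_iY_i)$, so $\pi$ is injective on $M$.

Let $N$ be the image of $G_\cP(B)$ in $G_\cP(A)$. We claim that $N$ normalizes $M$. For elements of $G_+(B)$ this follows from (R1) and (R2). Let $e=e_j(\eta)$ with $\eta\in B_1$. By (R3),
\begin{equation}\label{Me}
e_j(\eta+\theta b)\in M\,e\qquad\text{for all }b\in B_0 .
\end{equation}
Then $e\cdot e_i(\theta b)\in Me$, by (R4) if $i\ne j$, and by (R3) and \eqref{Me} if $i=j$. Also, (R2) gives
\[
e\,(1+\theta x)=(1+\theta x)\prod\nolimits_le_l(c_l\eta),\qquad c_l\in\delta_{jl}+\theta B_1 .
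\]
Placing the $j$-th factor last and using \eqref{Me}, we see that this lies in $Me$ too. The claim follows.

Thus $MN$ is a subgroup. By \eqref{Me} and the decomposition of $G_+(B[\theta])$, it contains all the generators of $G_\cP(A)$. So $G_\cP(A)=MN$. Suppose $\pi(mn)=1$. Setting $\theta=0$ and using the induction hypothesis gives $n=1$. Then $\pi(m)=1$, so $m=1$.

Now let $A$ be arbitrary and $w\in G_\cP(A)$. A word for $w$ involves elements of $G_+(A_0)$ and finitely many odd elements of $A$. So $w$ lifts along some morphism $A_0[\theta_1,\dots,\theta_n]\to A$. By the case just proved and Proposition~\ref{normal}, the lift has the form $g\,e_1(\eta_1)\cdots e_r(\eta_r)$. Hence so does $w$. If $\pi(w)=1$, Proposition~\ref{normal} forces $g=1$ and all $\eta_i=0$, so $w=1$.
\end{proof}

We can now prove Gavarini's theorem \cite[Theorem 4.3.14]{ga}.

\begin{theorem}\label{main}
Let $\bk$ be any commutative ring. For every $\cP\in\sHCp$, the group functor $G_\cP$ is a gs-split fine affine supergroup. The rule $\cP\mapsto G_\cP$, with the action on morphisms given by Lemma~\ref{univ}, is a functor
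\[
\Psi:\sHCp\longrightarrow\gss ,
\]
and $\Psi$ is quasi-inverse to $\Phi:\gss\to\sHCp$.
\end{theorem}

\begin{proof}
By Propositions~\ref{exist} and~\ref{pres}, $G_\cP$ is a gs-split fine supergroup. They also identify $\Phi(G_\cP)$ with $\cP$, in such a way that $e_i(\eta)=1+\eta Y_i$.

The functor $\Phi$ is faithful on $\gss$. Indeed, $G(A)$ is generated by $G_0(A)$ and the elements $1+\eta Y_i$, by Proposition~\ref{normal}, and a morphism $\psi$ sends $1+\eta Y_i$ to $1+\eta\Lie(\psi)(Y_i)$.

For a morphism $m:\cP\to\cP'=\Phi(G_{\cP'})$, Lemma~\ref{univ} gives $\Psi(m):G_\cP\to G_{\cP'}$ with $\Phi(\Psi(m))=m$. Since $\Phi$ is faithful, $\Psi$ is a functor, and $\Phi\circ\Psi\cong\mathrm{id}$.

For $G\in\gss$, Proposition~\ref{pres} gives an isomorphism $\pi:\Psi(\Phi(G))\to G$ with $\Phi(\pi)=\mathrm{id}$. It is natural in $G$, again because $\Phi$ is faithful. Hence $\Psi\circ\Phi\cong\mathrm{id}$.
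\end{proof}

\subsection{Remarks and an example}

\begin{remark}
By Proposition~\ref{pres}, $G_\cP$ is independent of the ordered basis of $\fg_1$, up to canonical isomorphism. The proof of Proposition~\ref{normal} also gives a basis-free description of the points of a gs-split fine supergroup $G$. For $A$ of Grassmann type, the map $g\mapsto(\overline g,\Ad(g),g^{-1}dg)$ is an isomorphism $G(A)\cong\Gamma(A)$. No such claim is made, or needed, for other $A$.
\end{remark}

\begin{example}
Let $G_+$ be the additive group, acting trivially on $\fg=\bk W\oplus\bk Y$. Here $W$ is even and central, and $Y$ is odd with $Y\sq=W$. The point $p(t,\eta)$ has
\[
T(Y)=Y+2\eta W,\qquad \alpha=(dt-\eta\,d\eta)\,W+d\eta\,Y .
\]
By \eqref{law}, the form of the product $p(t,\eta)\,p(t',\eta')$ is
\[
\big(dt+dt'-\eta\,d\eta-\eta'd\eta'-2\eta'd\eta\big)\,W+(d\eta+d\eta')\,Y .
\]
This is the form of $p(t+t'+\eta'\eta,\ \eta+\eta')$, which recovers the usual group law on $\mathbb A_\bk^{1|1}$. When $2=0$ in $\bk$, the bracket vanishes and $T=1$. The term $\eta'\eta$ then comes from the $2$-operation alone.
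\end{example}

\begin{thebibliography}{99}

\bibitem{be} W.~Bertram, {\it Differential geometry, Lie groups and symmetric spaces over general base fields and rings}, Mem. Amer. Math. Soc. {\bf 192} (2008), no.~900.

\bibitem{cf} C.~Carmeli, R.~Fioresi, {\it Superdistributions, analytic and algebraic super Harish-Chandra pairs}, Pacific J. Math. {\bf 263} (2013), 29--51.

\bibitem{ga} F.~Gavarini, {\it Global splittings and super Harish-Chandra pairs for affine supergroups}, Trans. Amer. Math. Soc. {\bf 368} (2016), 3973--4026; arXiv:1308.0462.

\bibitem{kostant} B.~Kostant, {\it Graded manifolds, graded Lie theory, and prequantization}, Lecture Notes in Math. {\bf 570}, Springer, 1977, 177--306.

\bibitem{koszul} J.-L.~Koszul, {\it Graded manifolds and graded Lie algebras}, Proceedings of the International Meeting on Geometry and Physics (Florence, 1982), Pitagora, Bologna, 71--84.

\bibitem{ma} A.~Masuoka, {\it Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups {\bf 17} (2012), 1085--1121; arXiv:1111.2387.

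\bibitem{ms1} A.~Masuoka, T.~Shibata, {\it Algebraic supergroups and Harish-Chandra pairs over a commutative ring}, Trans. Amer. Math. Soc. {\bf 369} (2017), 3443--3481; arXiv:1304.0531.

\bibitem{ms2} A.~Masuoka, T.~Shibata, {\it On functor points of affine supergroups}, J. Algebra {\bf 503} (2018), 534--572; arXiv:1505.06558.

\bibitem{mz} A.~Masuoka, A.~N.~Zubkov, {\it Group superschemes}, arXiv:2011.14207.

\bibitem{sch} J.~Sch\"utt, {\it Infinite-dimensional supermanifolds via multilinear bundles}, arXiv:1810.05549.

\bibitem{ss} P.~\v Severa, M.~\v Sira\v n, {\it Integration of differential graded manifolds}, arXiv:1506.04898.

\bibitem{sharpe} R.~W.~Sharpe, {\it Differential Geometry: Cartan's Generalization of Klein's Erlangen Program}, Graduate Texts in Math. {\bf 166}, Springer, 1997.

\bibitem{vis} E.~G.~Vishnyakova, {\it On complex Lie supergroups and homogeneous split supermanifolds}, arXiv:0908.1164.

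\bibitem{vo} Th.~Voronov, {\it On a non-Abelian Poincar\'e lemma}, Proc. Amer. Math. Soc. {\bf 140} (2012), 2855--2872; arXiv:0905.0287.

\end{thebibliography}

\end{document}
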